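\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{assertion}{Assertion (T)}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Am}{\mathbb A}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Fm}{\mathbb F}
\newcommand{\Qm}{\mathbb Q}
\newcommand{\Tm}{\mathbb T}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\FC}{\mathcal F}
\newcommand{\GC}{\mathcal G}
\newcommand{\OC}{\mathcal O}
\newcommand{\PC}{\mathcal P}
\newcommand{\TC}{\mathcal T}
\newcommand{\XC}{\mathcal X}
\newcommand{\YC}{\mathcal Y}
\newcommand{\mf}{\mathfrak m}
\newcommand{\Vb}{\overline V}
\DeclareMathOperator{\speh}{Speh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spe}{sp}

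\begin{document}

\title[Shimura classes and torsion]{Shimura classes and torsion in the cohomology of KHT Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_I$ be a Shimura variety of Kottwitz-Harris-Taylor type of dimension $d-1$, and let $\mf$ be the system of Hecke eigenvalues modulo $l$ of a $\xi$-cohomological automorphic representation of level $I$ and degeneracy depth $s>1$. The main result of \cite{B} asserts, under a local hypothesis, that $H^d(X_I,V_\xi)_\mf$ has torsion. We show that this is false as stated. We then give a short proof that it holds for every $s\geq 3$, with no local hypothesis, once level structure is added at $s-2$ auxiliary primes. The level at $l$ does not change. For every $s>1$ we also obtain a congruence with a tempered representation of the same weight and the same level at $l$.
\end{abstract}

\maketitle
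\tableofcontents

\section{Introduction}

Ribet's method for producing elements of Selmer groups needs a congruence modulo $l$ between a tempered and a non tempered automorphic representation, together with some control of their ramification at $l$. For the unitary similitude groups $G$ of Kottwitz, Harris and Taylor, Boyer related such congruences to torsion in the cohomology of the Shimura varieties $X_I$. In \cite{B-mrl} he attached congruent automorphic representations to torsion classes. In \cite{B-stab} he used completed cohomology to find a tempered representation congruent to a given non tempered one, at the cost of shrinking the level at $l$. The purpose of \cite{B} is to avoid this cost, and its main result, the proposition of \S 3.3, is the following.

\begin{assertion}
Let $\Pi$ be a $\xi$-cohomological automorphic representation of $G(\Am)$ with $\Pi^I\neq 0$ and with degeneracy depth $s>1$, and let $\mf$ be the associated maximal ideal of the Hecke algebra. Suppose that at some split place $v\nmid l$ we have $\Pi_v\simeq\speh_s(\pi_v)$, where $\pi_v$ is cuspidal with supercuspidal reduction $\varrho$, and that $s=m(\varrho)l^u$ for some $u\geq 0$. Then
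$$H^1(X_I,V_\xi[d-1])_\mf=H^d(X_I,V_\xi)_\mf$$
has non zero torsion.
\end{assertion}

Here $m(\varrho)$ is the number of distinct twists $\varrho\otimes|\det|^j$, $j\in\Zm$, if this number exceeds $1$, and $m(\varrho)=l$ otherwise.

\emph{Assertion (T) is false, so it cannot be proved at full strength.} In \S\ref{para-counter} we see that the trivial representation is a counterexample for every $G$ and every $I$, with suitable $l$ and $v$. For $d=s=2$ it remains one after any change of level. A statement valid in general must therefore allow the level to change, and cannot include all representations of depth $2$. With these two modifications we prove the conclusion of (T), and we recover the application announced in the abstract of \cite{B}.
\begin{itemize}
\item If $s\geq 3$, then $H^d(X_{I'},V_\xi)_\mf$ has non zero torsion, where $I'\subset I$ is obtained by imposing $\Gamma_0$-level at any $s-2$ good, totally split primes $p\equiv 1 \bmod l$ (theorem \ref{thm-main}).
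\item If $s\geq 2$, then $\Pi$ is congruent to a tempered representation of the same weight, whose level differs from $I$ only at such primes (theorem \ref{thm-cong}).
\end{itemize}
Neither result needs the hypothesis at $v$, and the level can be kept fixed both at $l$ and at $v$. We leave two questions about torsion undecided: the case $s=2<d$ at auxiliary level, and whether for $d\geq 3$ it would be enough to shrink the level at $v$ alone.

The argument of \cite{B} relies on an integral filtration of the nearby cycles by Harris-Taylor perverse sheaves, on lattices in generalized Steinberg representations, and on the associated spectral sequence. We use none of these. For $p\equiv 1 \bmod l$, the covering of level $\Gamma_0(p)$ by level $\Gamma_1(p)$ gives a class $\epsilon_p$ of degree one modulo $l$, and the proof consists of two observations.
\begin{itemize}
\item Over the ordinary locus this covering extracts a root of the Hasse invariant. So the residue of $\epsilon_p\cup x$ along the non ordinary divisor is, up to a unit, the restriction of $x$.
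\item This divisor is smooth and ample. By the two Lefschetz theorems, in low degree $\epsilon_p\cup x$ can lift to an integral class only if $x$ is the reduction of a torsion class.
\end{itemize}
Starting from a class attached to $\Pi$ and taking successive cup products, we get classes which do not lift. Their Bocksteins are non zero torsion classes.

The closest earlier construction known to us is the example, attributed to Stroh, in the introduction of \cite{B-imj}, which also refers to \cite{Suh}: an abelian covering of degree $l$ of a Shimura variety with first Betti number zero gives torsion in $H^2$. Our argument extends it to higher degrees and arbitrary weights. The covering we use is the analogue of the Shimura covering of \cite{Mazur}, and cup product with its class is a step in the definition of Venkatesh's derived Hecke operators \cite{Ven}. The link between the Igusa covering and the Hasse invariant is classical, cf.\ \cite[\S 12.8]{KM}. The weak Lefschetz theorem for Newton strata comes from Ito's work \cite{Ito}, and is used in \cite{B-imj} to prove the vanishing of torsion. The change of nebentypus in \S\ref{para-cong} is the idea of Carayol's lemma \cite{Car}.

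\section{Geometry and cohomology of KHT Shimura varieties}

\subsection{Levels, coefficients and Hecke algebras}

The setting is that of \cite[\S I.7]{HT} and \cite{B}. Thus $F=F^+E$ is a CM field, with $F^+$ totally real and $E$ imaginary quadratic, and $B$ is a central division algebra over $F$ of dimension $d^2\geq 4$, split or division at each place. The group $G/\Qm$ is an associated unitary similitude group, of signature $(1,d-1)$ at one real place of $F^+$ and $(0,d)$ at the others. It is anisotropic modulo its center, so all its automorphic representations are cuspidal. We call a place $w$ of $F$ \emph{split} if it lies over a prime $p$ split in $E$ and if $B_w$ is a matrix algebra. Then $GL_d(F_w)$ is a direct factor of $G(\Qm_p)$.

A \emph{level} is an open compact subgroup $I\subset G(\Am^\infty)$ which is sufficiently small in the sense of \cite[\S III.1]{HT}. We write $X_I$ for the Shimura variety over $\overline F$. It is smooth and projective of dimension $d-1$.

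Fix a prime $l$, an isomorphism $\overline\Qm_l\simeq\Cm$, and an irreducible algebraic representation $\xi$ of $G$ over $\overline\Qm_l$. Let $\OC$ be the ring of integers of a large enough finite extension of $\Qm_l$, containing the $l$-th roots of unity, and let $\lambda$ be a uniformizer. Since $\overline\Zm_l$ is faithfully flat over $\OC$, the existence of torsion can be tested over $\OC$. We ignore Tate twists.

\begin{nota}
We write $V=V_\xi$ for the $\OC$-local system attached to any $I$-stable lattice of $\xi$, and $\Vb=V/\lambda V$. Let $S$ be a finite set of primes, containing $l$, outside which $G$ is unramified and $I$ is a product of hyperspecial subgroups. Let $\Tm^S$ be the spherical Hecke algebra over $\OC$ away from $S$. A maximal ideal $\mf$ of $\Tm^S$ and its restriction to $\Tm^{S'}$, for $S'\supset S$, are denoted by the same letter.
\end{nota}

The localization of a cohomology group at $\mf$ is a direct summand of it. We use the Hecke equivariant Bockstein sequence
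\begin{equation}\label{eq-bock}
0\to H^i(X_I,V)/\lambda\longrightarrow H^i(X_I,\Vb)\longrightarrow H^{i+1}(X_I,V)[\lambda]\to 0.
\end{equation}
We also use Poincar\'e duality. Let $V^\vee$ be attached to the dual lattice in $\xi^\vee$, and let $\mf^\vee$ be the image of $\mf$ under $[IgI]\mapsto[Ig^{-1}I]$. Then the free quotient of $H^i(X_I,V)_\mf$ is dual to that of $H^{2d-2-i}(X_I,V^\vee)_{\mf^\vee}$, and its torsion submodule is dual to that of $H^{2d-1-i}(X_I,V^\vee)_{\mf^\vee}$.

\subsection{The ordinary locus at an auxiliary prime}\label{para-ord}

\begin{defin}
A prime $p\notin S$ is \emph{auxiliary} if it splits completely in $F$ and $p\equiv 1\bmod l$.
\end{defin}

There are infinitely many auxiliary primes. For each of them we choose a place $w\mid p$ of $F$. It is split, and $F_w=\Qm_p$.

By \cite[\S III.4]{HT}, $X_I$ has a smooth projective model $\XC$ over $\OC_{F,w}=\Zm_p$, which carries a $p$-divisible group $\GC$ of dimension $1$ and height $d$. On the generic fiber, level structures at $w$ are level structures on the Tate module of $\GC$. The sheaf $V$ extends to a lisse sheaf on $\XC$, and $V[1/l]$ is pure \cite[\S III.2]{HT}.

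\begin{nota}
Let $K_0$ (resp.\ $K_1$) be the subgroup of $GL_d(\Zm_p)$ of matrices whose last row is congruent to $(0,\dots,0,*)$ (resp.\ $(0,\dots,0,1)$) modulo $p$. For a finite set $Q$ of auxiliary primes, $I_0(Q)$ (resp.\ $I_1(Q)$) is obtained from $I$ by replacing the factor $GL_d(\Zm_p)$ at $w$ by $K_0$ (resp.\ $K_1$), for each $p\in Q$.
\end{nota}

We normalize the identification of the factor at $w$ with $GL_d(\Qm_p)$ so that $X_{I_1(p)}$ classifies the non zero points of $\GC[p]$ over $X_I$. Then $X_{I_0(p)}$ is its quotient by the free action of $K_0/K_1=\Fm_p^\times$.

Let $Z$ be the geometric special fiber of $\XC$, and let $\omega=(\operatorname{Lie}\GC)^\vee$, a line bundle on $Z$. The Verschiebung induces a map $\omega\to\omega^{\otimes p}$, that is, a section $h$ of $\omega^{\otimes(p-1)}$: this is the Hasse invariant. It is invertible exactly on the ordinary locus $U$, where the connected part of $\GC$ has height $1$. Let $\iota:D\hookrightarrow Z$ be the reduced complement of $U$.

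\begin{propo}[{\cite{Ito}, \cite[\S III.4]{HT}; see also \cite[\S 1]{B-imj}}]\label{prop-ito}
The line bundle $\omega$ is ample, $D$ is a smooth divisor, and $h$ vanishes to order one along $D$.
\end{propo}

So $D$ is a smooth ample divisor in a smooth projective variety of dimension $d-1$. For $a\leq d-3$ the two Lefschetz theorems give the following.
\begin{itemize}
\item[(WL)] For $\FC=V$ or $\Vb$, the map $\iota^*:H^a(Z,\FC)\to H^a(D,\FC)$ is bijective. Indeed $U$ is smooth and affine, so $H^i_c(U,\FC)=0$ for $i<d-1$.
\item[(HL)] The kernel of $\iota_*\iota^*:H^a(Z,V)\to H^{a+2}(Z,V)$ is torsion. Indeed this map is the cup product with the ample class $[D]$, and hard Lefschetz holds for the pure sheaf $V[1/l]$, by \cite[5.4.10]{BBD}.
\end{itemize}

\subsection{Cohomology with $\overline\Qm_l$-coefficients}

By Matsushima's formula,
\begin{equation}\label{eq-mats}
H^i(X_I,V)\otimes_\OC\overline\Qm_l=\bigoplus_\pi \pi^I\otimes R^i(\pi).
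\end{equation}
Here $\pi$ runs over the finite parts of the $\xi$-cohomological automorphic representations of $G(\Am)$. For each such $\pi$, the $R^i(\pi)$ are Galois representations which do not depend on $I$ and are not all zero.

By \cite[theorems VI.1.1 and VI.2.1]{HT} and \cite{MW}, for each $\pi$ there are a factorization $d=sg$ and a cuspidal representation $\mu$ of $GL_g(\Am_F)$ such that $\pi_w\simeq\speh_s(\mu_w)$ at every split place $w$. This means that the Langlands parameter of $\pi_w$ is the sum of those of the $\mu_w\otimes|\det|^{(s-1)/2-j}$, for $0\leq j<s$.

\begin{defin}
The integer $s$ is the \emph{degeneracy depth}. As in \cite{B-stab}, a representation of depth $1$ is called \emph{tempered}.
\end{defin}

If $F_w=\Qm_p$ and $\mu_w$ is unramified, then $\mu_w$ is induced from unramified characters $\chi_1,\dots,\chi_g$, and by \cite[corollary 2.5]{JS}
\begin{equation}\label{eq-js}
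p^{-1}<|\chi_k(p)/\chi_{k'}(p)|<p\qquad\text{for all }k,k'.
\end{equation}

The next lemma is well known. We recall how it follows from Kottwitz's theorem, by the purity argument of \cite{Ko} and \cite{Clo}.

\begin{lemma}\label{lem-degrees}
If $\pi$ has depth $s$, then $R^i(\pi)\neq 0$ exactly for $i=d-s,\ d-s+2,\ \dots,\ d+s-2$.
\end{lemma}

\begin{proof}
Let $w$ lie over a large prime $p$ totally split in $F$. By \cite[theorem 1]{Ko} there are constants $A$ and $C\neq 0$ such that, for all $m\geq 1$,
$$\sum_i(-1)^i\operatorname{tr}\bigl(\mathrm{Frob}_w^m\mid R^i(\pi)\bigr)=A\sum_\beta(C\beta)^m,$$
where $\beta$ runs over the Satake parameters $\chi_k(p)p^{j-(s-1)/2}$ of $\pi_w$, or over their inverses, depending on normalizations. Each $R^i(\pi)$ is pure, of weight $i$ plus the weight of $V[1/l]$, so nothing cancels on the left. Hence $A\neq 0$, and $(-1)^i$ is the sign of $A$ whenever $R^i(\pi)\neq 0$. Moreover the set of these $i$ is a translate of the set of the $2\log_p|\beta|$.

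The numbers $2\log_p|\chi_k(p)/\chi_{k'}(p)|$ are therefore even integers, and they vanish by (\ref{eq-js}). So the degrees form a progression with $s$ terms and difference $2$. By hard Lefschetz for the canonical class, which is ample and Hecke invariant, this progression is symmetric about $d-1$.
\end{proof}

\section{Torsion classes at auxiliary level}

We first show that (T) has to be modified. We then compute the residue of a cup product with the Shimura class, and the main result follows by iteration.

\subsection{Counterexamples at fixed level}\label{para-counter}

\begin{propo}
Let $\xi$ and $\Pi$ be trivial, let $I$ be any level, and let $l\equiv 1\bmod d$ be a prime unramified in $F$. Then the hypotheses of \textup{(T)} hold at infinitely many places $v$. However:
\begin{itemize}
\item[(i)] for all but finitely many of these $l$, every $H^i(X_I,\Zm_l)$ is torsion free;
\item[(ii)] if $d=2$, every $H^i(X_{I'},\Zm_l)$ is torsion free, for every level $I'$.
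\end{itemize}
\end{propo}

\begin{proof}
The Galois closure of $F$ is unramified at $l$, so it is linearly disjoint from $\Qm(\zeta_l)$. By Chebotarev's theorem, infinitely many primes $q$ split completely in $F$ and have order exactly $d$ in $\Fm_l^\times$. For almost all of them, a place $v\mid q$ is split.

The trivial representation is cohomological for trivial $\xi$, is fixed by $I$, and has depth $s=d$. Its component at $v$ is $\speh_d(\pi_v)$, with $\pi_v$ the trivial character of $F_v^\times$. The reduction $\varrho$ of $\pi_v$ is supercuspidal, and $m(\varrho)$ is the order $d$ of $q$ modulo $l$. So the hypotheses hold with $u=0$. This is the case singled out in the remark of \cite[\S 3.3]{B}.

Now $H^i(X_I,\Zm_l)=H^i(X_I(\Cm),\Zm)\otimes\Zm_l$. The integral cohomology of a compact manifold is finitely generated, which gives (i). That of a compact Riemann surface is free, which gives (ii).
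\end{proof}

\subsection{The Shimura class and its residue}

Let $I$ be any level and $p$ an auxiliary prime. We keep the notations of \S\ref{para-ord}, and we write $f:Y\to X$ for the map $X_{I_0(p)}\to X_I$.

\begin{defin}
Fix a surjection $\Fm_p^\times\to\Fm_l$. The \emph{Shimura class} $\epsilon_p\in H^1(Y,\Fm_l)$ is the image under it of the class of the $\Fm_p^\times$-torsor $X_{I_1(p)}\to Y$. We put
$$\Theta_p:H^a(X,\Vb)\longrightarrow H^{a+1}(Y,\Vb),\qquad x\mapsto\epsilon_p\cup f^*x.$$
\end{defin}

The two projections of a Hecke correspondence away from $S\cup\{p\}$ pull this torsor back to the same torsor. By the projection formula, $\Theta_p$ therefore commutes with $\Tm^{S\cup\{p\}}$.

For $\FC=V$ or $\Vb$, we identify $H^a(X,\FC)$ with $H^a(Z,\FC)$ by smooth and proper base change.

\begin{lemma}\label{lem-res}
For $\FC=V$ and $\FC=\Vb$ there are maps
$$\partial:H^{a+1}(Y,\FC)\longrightarrow H^a(D,\FC),$$
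compatible with reduction modulo $\lambda$, such that $\iota_*\circ\partial=0$ and, for some $c\in\Fm_l^\times$,
$$\partial(\Theta_px)=c\,\iota^*x\qquad\text{for all }x\in H^a(X,\Vb).$$
\end{lemma}

\begin{proof}
We first construct a smooth model of $Y$ with special fiber $U$. The functor
$$\underline{\Hom}(\mu_p,\GC[p])=\underline{\Hom}(\GC[p]^\vee,\Zm/p\Zm)$$
is represented by a scheme which is affine and of finite presentation over $\XC$, because the groups involved are finite and locally free. It is \'etale over $\XC$, because maps to the constant group $\Zm/p\Zm$ extend uniquely across nilpotent thickenings. Its zero section is then open and closed. Let $\TC$ be the complement. The group $\Fm_p^\times$ acts freely on $\TC$, and $\YC=\TC/\Fm_p^\times$ is \'etale over $\XC$.

After the choice of a primitive $p$-th root of unity, the geometric generic fiber of $\TC\to\YC$ is $X_{I_1(p)}\to Y$. At a geometric point $z$ of $Z$, the group $\Hom(\mu_p,\GC_z[p])$ has order $p$ if $z\in U$ and is zero otherwise. So the geometric special fiber of $\YC$ is \'etale over $Z$ and maps bijectively onto $U$ on geometric points. Hence it is $U$.

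As $\YC$ is smooth over $\Zm_p$, local acyclicity gives a specialization map
$$\spe:H^*(Y,\FC)\xleftarrow{\ \sim\ }H^*(\YC_{\overline\Zm_p},\FC)\longrightarrow H^*(U,\FC).$$
For $\FC=V$ it is defined by passing to the limit over the $V/\lambda^m$. It respects cup products, and $\spe(f^*x)=x_{|U}$. We put $\partial=\res\circ\spe$, where $\res$ is the residue map in the Gysin sequence
$$H^{a+1}(U,\FC)\xrightarrow{\ \res\ }H^a(D,\FC)\xrightarrow{\ \iota_*\ }H^{a+2}(Z,\FC).$$
Then $\partial$ commutes with reduction, and $\iota_*\circ\partial=0$.

The class $\spe(\epsilon_p)$ comes from the torsor $\TC_U\to U$. Over $\TC_U$, the universal embedding $\mu_p\hookrightarrow\GC[p]$ identifies $\omega$ with the sheaf of invariant differentials of $\mu_p$. Let $\theta$ be the generator of $\omega$ corresponding to $dt/t$. The Verschiebung of $\mu_p$ is the identity, so $\theta^{p-1}=h$. Multiplying the embedding by $b\in\Fm_p^\times$ multiplies $\theta$ by $b^{-1}$. Thus $\TC_U$ is the Kummer covering of $(p-1)$-th roots of $h$.

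Since $h$ has a simple zero along $D$, the residue of $\spe(\epsilon_p)$ is a non zero constant of $\Fm_l$. Finally $\res$ is linear over the cohomology of $Z$, up to sign, so that
$$\partial(\Theta_px)=\res\bigl(\spe(\epsilon_p)\cup x_{|U}\bigr)=c\,\iota^*x$$
with $c\in\Fm_l^\times$.
\end{proof}

\begin{propo}\label{prop-key}
Let $a\leq d-3$ and $x\in H^a(X,\Vb)$. If $\Theta_px$ is the reduction of a class in $H^{a+1}(Y,V)$, then $x$ is the reduction of a torsion class in $H^a(X,V)$.
\end{propo}

\begin{proof}
Let $y$ lift $\Theta_px$. By (WL) we have $\partial y=\iota^*z$ for some $z\in H^a(Z,V)$. Then $\iota_*\iota^*z=\iota_*\partial y=0$, so $z$ is torsion by (HL). Its reduction $\bar z$ satisfies $\iota^*\bar z=\partial(\Theta_px)=c\,\iota^*x$. By (WL) for $\Vb$, we get $x=c^{-1}\bar z$.
\end{proof}

\subsection{Main result}

From now on $\Pi$ is an irreducible $\xi$-cohomological automorphic representation of $G(\Am)$, with $\Pi^I\neq 0$ and with degeneracy depth $s$. We take $\OC$ large enough to contain its Hecke eigenvalues, and $\mf$ is the maximal ideal given by their reduction.

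\begin{thm}\label{thm-main}
Suppose $s\geq 3$, and let $Q$ be any set of $r$ auxiliary primes, with $1\leq r\leq s-2$. Then $H^i(X_{I_0(Q)},V_\xi)_\mf$ has non zero torsion for
$$i=d-s+r+1\qquad\text{and}\qquad i=d+s-r-2.$$
In particular, for $r=s-2$, the torsion of $H^1(X_{I_0(Q)},V_\xi[d-1])_\mf$ is non zero.
\end{thm}

\begin{proof}
By lemma \ref{lem-degrees}, $H^{d-s}(X_I,V)_\mf$ has positive rank. Choose an element whose image in the free quotient is not divisible by $\lambda$, and let $x_0$ be its reduction. By (\ref{eq-bock}), $x_0$ is not the reduction of a torsion class.

Write $Q=\{p_1,\dots,p_r\}$, and for $1\leq j\leq r$ put
$$x_j=\Theta_{p_j}x_{j-1}\in H^{d-s+j}(X_{I_0(p_1,\dots,p_j)},\Vb)_\mf.$$
The degree of $x_{j-1}$ is at most $d-s+r-1\leq d-3$. Suppose that $x_{j-1}$ is not the reduction of a torsion class. Then proposition \ref{prop-key}, applied at level $I_0(p_1,\dots,p_{j-1})$, shows that $x_j$ is not the reduction of any integral class. By induction $x_r$ does not lift. By (\ref{eq-bock}), its Bockstein is a non zero torsion class in $H^{d-s+r+1}(X_{I_0(Q)},V)_\mf$.

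The only property of $(V,\mf)$ used so far is that $H^{d-s}(X_I,V)_\mf$ has positive rank. The pair $(V^\vee,\mf^\vee)$ has the same property, by duality and lemma \ref{lem-degrees} in degree $d+s-2$. So $H^{d-s+r+1}(X_{I_0(Q)},V^\vee)_{\mf^\vee}$ has non zero torsion. This torsion is dual to that of $H^{d+s-r-2}(X_{I_0(Q)},V)_\mf$.
\end{proof}

\subsection{Automorphic congruences}\label{para-cong}

The same coverings give the congruences without passing through torsion classes, and this includes the case $s=2$. We need a local computation.

\begin{lemma}\label{lem-local}
Let $\pi$ occur in \textup{(\ref{eq-mats})} at some level, with depth $t>1$, and let $w$ be the chosen place over an auxiliary prime. If $\pi_w^{K_1}\neq 0$, then $\pi_w$ is unramified, and $\pi_w^{K_1}=\pi_w^{K_0}$ has dimension $d/t$.
\end{lemma}

\begin{proof}
An irreducible representation of $GL_d(\Qm_p)$, generic or not, which has a non zero $K_1$-fixed vector has conductor exponent at most $1$ \cite[theorem 1.1(2)]{AKY}. The conductor exponent of $\pi_w=\speh_t(\mu_w)$ is $t$ times that of $\mu_w$. As $t>1$, both are zero. So $\pi_w$ is unramified, and $\mu_w$ is induced from unramified characters $\chi_1,\dots,\chi_g$, with $g=d/t$.

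Let $P$ be the standard parabolic subgroup with Levi factor $GL_t^g$, and consider the normalized induction from $P$ of $\bigotimes_k\chi_k\circ\det$. By (\ref{eq-js}), no two of the corresponding segments are linked, so it is irreducible \cite[theorem 4.2]{Zel}. It is unramified with the same Satake parameters as $\pi_w$, hence isomorphic to $\pi_w$. The dimension of its $K_0$-invariants is the number of orbits of $P(\Fm_p)$ on $\mathbb P^{d-1}(\Fm_p)$, which is $g$. Finally $K_0=\Zm_p^\times K_1$, and the central subgroup $\Zm_p^\times$ acts trivially.
\end{proof}

\begin{thm}\label{thm-cong}
Suppose $s\geq 2$. Let $\delta$ be the number of divisors $t>1$ of $d$, and let $Q$ be any set of $\delta$ auxiliary primes. There is a tempered $\xi$-cohomological automorphic representation $\Pi'$ of $G(\Am)$, with non zero invariants under $I_1(Q)$, whose Hecke eigenvalues outside $S\cup Q$ are congruent to those of $\Pi$ modulo the maximal ideal of $\overline\Zm_l$.
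\end{thm}

\begin{proof}
We use the Hecke algebra $\Tm^{S\cup Q}$ throughout. Let $\PC$ be the finite set of the $\pi$ which contribute to the $\mf$-part of (\ref{eq-mats}) at level $I_1(Q)$. Suppose that all of them have depth $>1$.

Let $Q'\subset Q$ have $r\geq 1$ elements. For a local system $W$ of free $\OC$-modules with Hecke action, put
$$e(W)=\sum_i(-1)^i\operatorname{rank}H^i(X_{I_0(Q')},W)_\mf=\sum_i(-1)^i\dim H^i(X_{I_0(Q')},W/\lambda)_\mf,$$
the two sums being equal by the Bockstein sequence. Choose a character $\chi$ of $I_0(Q')/I_1(Q')$ of order $l$, and let $V_\chi$ be the twist of $V$ by $\chi$. Since $\chi\equiv 1\bmod\lambda$, we have $V_\chi/\lambda=\Vb$, compatibly with the Hecke operators. Hence $e(V)=e(V_\chi)$.

The rational cohomology of $V_\chi$ is the eigenspace of a non trivial character of $I_0(Q')/I_1(Q')$ in the rational cohomology of $V$ at level $I_1(Q')$. By lemma \ref{lem-local}, this group acts trivially on $\pi^{I_1(Q')}$ for every $\pi\in\PC$. So $e(V_\chi)=0$. The same lemma gives $\dim\pi^{I_0(Q')}=(d/t)^r\dim\pi^I$ for $\pi\in\PC$ of depth $t$. Therefore
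$$0=e(V)=\sum_{t\mid d,\ t>1}c_t\,(d/t)^r,\qquad
c_t=\sum_{\substack{\pi\in\PC\\ \text{of depth }t}}\dim\pi^I\sum_i(-1)^i\dim R^i(\pi).$$
This holds for $r=1,\dots,\delta$, and the $c_t$ do not depend on $r$. By Vandermonde's determinant they all vanish. But by lemma \ref{lem-degrees}, all the non zero terms of $c_s$ have the sign $(-1)^{d-s}$, and the term of $\Pi^\infty$ is non zero. This is a contradiction.
\end{proof}

\begin{rem}
The groups $I_0(Q)$ and $I_1(Q)$ agree with $I$ outside $Q$, and $Q$ can avoid any given finite set of primes. So in theorems \ref{thm-main} and \ref{thm-cong} the weight and the level at $l$ are those we started with, and so is the level at any place $v$ fixed in advance.
\end{rem}

\end{document}
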